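# Persistent soliton spectrum of irregular waves: the highest wave and the exact rogue wave tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** Irregular unidirectional waves are considered within the focusing nonlinear Schrödinger equation in a periodic domain, with Gaussian initial data and no small parameter. We prove that in almost every realization the largest amplitude over all times equals the sum of the imaginary parts of the scattering eigenvalues of any one snapshot. Its exceedance probability has an exponential tail, and the exact rate depends only on the peak value of the spectral density. In the far tail, all but a vanishing fraction of the amplitude comes from soliton-type eigenvalues. Each such eigenvalue guarantees an intense group at every instant.

## I. Introduction

A central question about rogue waves is whether they are chance superpositions of independent harmonics or are produced by coherent nonlinear groups [1,2]. The first mechanism leads to the Rayleigh law for wave amplitudes. The second is expected to give a heavier tail.

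Slunyaev [3] followed an intense group for more than 200 periods in a simulation of the Euler equations. He identified it as an envelope soliton by means of the windowed Inverse Scattering Transform (IST) for the nonlinear Schrödinger (NLS) equation, and found that it carried most of the extreme waves. The soliton content of directional simulations [4] and of ocean records [5] was examined later. These studies are empirical. They do not determine how high a wave a given nonlinear spectrum will produce, or the law of that height.

In the present work both questions are answered within the NLS equation. The highest wave of almost every realization is found exactly (Theorem 3), as are the exponent of its probability tail and its soliton content (Theorem 4).

The closest deterministic results are due to Bertola and Tovbis [6] and Wright [7]. They showed that the maximum over all finite-gap solutions with a given spectrum is the sum of the imaginary parts of the branch points. It is also remarked in [6] that ergodicity should bring a generic solution close to this maximum. Extremal multisoliton solutions are studied in [8]. A Gaussian field, however, has infinitely many gaps, and the independence of its frequencies has to be proved.

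On the statistical side, Dematteis, Grafke and Vanden-Eijnden [9] computed tails by numerical large deviation theory. Gaussian exponents have been proved for weakly nonlinear waves on long but limited time intervals, for the NLS [10], water wave [11] and Korteweg–de Vries [12] equations. Heavier tails were established for a two-mode beating model [13]. Xu and Li [14] recently showed, by a lower bound, that the Gaussian exponent can fail for the quasi-periodic NLS equation. To our knowledge, the exact tail of the all-time maximum has not been determined before.

Section II specifies the random waves, and Sec. III derives the required properties of the scattering problem. Individual realizations are treated in Sec. IV and their statistics in Sec. V. The scope of the results is discussed in Sec. VI.

## II. Irregular unidirectional waves in a periodic domain

We use the NLS equation in the form
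$$
iQ_T+Q_{XX}+2|Q|^2Q=0,\qquad Q(X+L,T)=Q(X,T). \tag{1}
$$
For deep-water waves with carrier wavenumber $k_0$, frequency $\omega_0$ and envelope $A$, one has $Q=k_0A$ and $T=\omega_0t/4$, and $X$ is the comoving coordinate multiplied by $\sqrt2k_0$. The initial condition is
$$
Q(X,0)=\sum_{n\in\mathbb Z}\sqrt{S_n}\,\gamma_ne^{2\pi inX/L}, \tag{2}
$$
where the $\gamma_n$ are independent standard complex Gaussian variables. We assume that
$$
S_n>0\ \text{ for all }n,\qquad \sum|n|^{2s}S_n<\infty\ \text{ for some }s\in(\tfrac12,1]. \tag{3}
$$
The $k^{-3}$ tail of the JONSWAP spectrum satisfies the second condition. The first is met by adding an arbitrarily weak noise floor.

The data (2) belong almost surely to the Sobolev space $H^s$ and so are continuous. Equation (1) is globally well posed in $L^2$ and in $H^s$ [15]. We study
$$
Q_{\max}=\sup_{X,\;T\ge0}|Q(X,T)|.
$$

The scaling $Q\mapsto LQ(Lx,L^2t)$ reduces the period to one, and all proofs are given for $L=1$. A snapshot is denoted by $q(x)=\sum q_ke^{2\pi ikx}$, and
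$$
M=\int_0^1|q|^2dx,\qquad N=64+\|q\|_\infty+\|q\|_{H^s}.
$$
We call $M$ the mass. Constants $C$ depend only on $s$, and in Sec. V also on $\{S_n\}$.

## III. Periodic IST analysis

Consider the Zakharov–Shabat problem [16] for a continuous periodic $q$,
$$
\Psi'=\mathcal A\Psi,\qquad \mathcal A=\begin{pmatrix}-i\lambda&q\\-q^*&i\lambda\end{pmatrix},\qquad\Psi(0)=I. \tag{4}
$$
Put $U(\lambda)=\Psi(1)$, $\Delta=\frac12\operatorname{tr}U$ and $P=1-\Delta^2$. The function $\Delta$ is conserved by (1). The zeros of $P$ are the periodic and antiperiodic eigenvalues. Let $\lambda_j$ be those in the open upper half-plane, counted with multiplicity, and define
$$
\Lambda=\sum_j\operatorname{Im}\lambda_j. \tag{5}
$$
A soliton of amplitude $a$ has mass $2a$ and $\operatorname{Im}\lambda=a/2$. In a long periodic domain it produces two close eigenvalues, and so contributes about $a$ to $\Lambda$.

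We have $\det U=1$, and both $\|U\|$ and $\|\partial_\lambda U\|$ are at most $e^{|\operatorname{Im}\lambda|}$. Introduce the entire functions
$$
f=\tfrac i2(U_{11}-U_{22}),\qquad g=\tfrac12(U_{12}-U_{21}),\qquad F=f+ig.
$$
For real $\lambda$ the matrix $U$ lies in $SU(2)$. Hence $f$ is real, $g=\operatorname{Re}U_{12}$, and
$$
|F|^2\le f^2+|U_{12}|^2=P\le1\qquad(\lambda\in\mathbb R). \tag{6}
$$

### A. A conserved bound for the amplitude

Let $m\ge\max(1,\|q\|_\infty)$ and $y=\operatorname{Im}\lambda\ge4m$. The ratio $\rho=\Psi_{21}/\Psi_{11}$ solves
$$
\rho'=-q^*+2i\lambda\rho-q\rho^2,\qquad\rho(0)=0,
$$
and cannot leave the disk $|\rho|\le m/y$. Moreover,
$$
\Psi_{11}=\exp\Big(-i\lambda x+\int_0^xq\rho\Big),\qquad
\frac{U_{12}}{U_{11}}=\int_0^1\frac{q\,dx}{\Psi_{11}^2},\qquad
U_{22}=\frac{1+U_{12}U_{21}}{U_{11}}.
$$
Thus $|U_{12}/U_{11}|$ and $|U_{21}/U_{11}|$ are at most $m/y$, while $|U_{22}/U_{11}|\le m^2/y^2+e^{-15y/8}$. In particular, $F$ and $P$ have no zeros with $\operatorname{Im}\lambda\ge4m$.

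At $\lambda=iy$ these formulas give
$$
\rho(x)=-\int_0^xe^{-2y\xi}q^*(x-\xi)\,d\xi+O\Big(\frac{m^3}{y^3}\Big),\qquad
\frac{U_{12}}{U_{11}}=\int_0^1e^{-2y\xi}q(\xi)\,d\xi+O\Big(\frac{m^3}{y^3}\Big),
$$
and $-4P=U_{11}^2(1+O(m^2/y^2))$. In terms of the smoothed field $q^{(y)}(x)=y\int_{\mathbb R}e^{-2y|\xi|}q(x+\xi)\,d\xi$ we obtain
$$
\frac y2\ln\Big|\frac{F(iy)^2}{P(iy)}\Big|=\operatorname{Re}q^{(y)}(0)+O(m^2/y). \tag{7}
$$
Similarly,
$$
y\operatorname{Re}\int_0^1q\rho\,dx=-\frac12\sum_k\frac{y^2|q_k|^2}{y^2+\pi^2k^2}+O\Big(\frac{m^2}y+\frac{m^4}{y^2}\Big).
$$
Since $y^2/(y^2+\pi^2k^2)=1+O(|k|/y)$, for $q\in H^s$ and $y\ge N^{3/2}$ this yields
$$
\frac y2\ln|4P(iy)|=y^2-\frac M2+O(N). \tag{8}
$$

We evaluate the left-hand sides of (7) and (8) in a second way, as is customary for trace formulas. For $u=F$ or $P$, and for a function $\varphi$ on the real axis, set
$$
B_y(u)=\frac y2\sum_{\substack{u(z)=0\\ \operatorname{Im}z>0}}\ln\Big|\frac{iy-z^*}{iy-z}\Big|,\qquad
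J_y(\varphi)=\frac1{2\pi}\int_{\mathbb R}w_y\varphi\,d\lambda,\qquad w_y=\frac{y^2}{\lambda^2+y^2}.
$$
Each term of $B_y$ is positive and tends to $\operatorname{Im}z$ as $y\to\infty$. For $y\ge8m$ it is at most
$$
y\operatorname{artanh}(\operatorname{Im}z/y)\le(1+Cm^2/y^2)\operatorname{Im}z. \tag{9}
$$
Hence $B_y(u)\to B_\infty(u)=\sum\operatorname{Im}z$, and $B_\infty(P)=\Lambda$.

The entire functions $e^{i\lambda}F$ and $e^{2i\lambda}P$ are bounded in the upper half-plane and do not decay exponentially along the imaginary axis. Their canonical factorizations [17] therefore contain only a Blaschke product and an outer factor:
$$
\begin{aligned}
\tfrac y2\ln|4P(iy)|&=y^2+J_y(\ln4P)-B_y(P),\\
\tfrac y2\ln|4F(iy)^2|&=y^2+J_y(\ln4|F|^2)-2B_y(F).
\end{aligned}
$$
Comparison with (7) and (8) gives
$$
B_y(P)-\operatorname{Re}q^{(y)}(0)=D_y+O(m^2/y),\qquad D_y=2B_y(F)+J_y\Big(\ln\frac P{|F|^2}\Big), \tag{10}
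$$
$$
B_y(P)=\frac M2+J_y(\ln4P)+O(N)\qquad(y\ge N^{3/2}). \tag{11}
$$

**Theorem 1.** *Let $q$ be continuous and periodic, with $\Lambda<\infty$. Then*
$$
\Lambda-\operatorname{Re}q(0)=2B_\infty(F)+\frac1{2\pi}\int_{\mathbb R}\ln\frac P{|F|^2}\,d\lambda, \tag{12}
$$
*and $|q(x)|\le\Lambda$ everywhere. The continuous potentials with the same $\Delta$ form a compact set in the uniform norm.*

*Proof.* Letting $y\to\infty$ in (10) gives (12). Its right-hand side, $D_\infty$, is nonnegative by (6). Translations and constant phase factors do not change $\Delta$, so $|q|\le\Lambda$.

We may now take $m=\max(1,\Lambda)$ for all potentials with the given $\Delta$. By (9) and $D_\infty\le2\Lambda$, we have $D_y\le D_\infty+Cm^2/y$. Subtract (12) from (10) and again use translations and phase factors. This gives
$$
\|q-q^{(y)}\|_\infty\le\Lambda-B_y(P)+Cm^2/y.
$$
The right-hand side depends only on $\Delta$ and tends to zero. Each $q^{(y)}$ has Lipschitz constant at most $2y\Lambda$. The set is therefore equicontinuous, and it is also bounded and closed. ∎

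As an example, let $q=ae^{i\phi}$ with $0<a<\pi$, and put $\Omega=\sqrt{\lambda^2+a^2}$. Then $P=\sin^2\Omega$, $\Lambda=a$ and $F=(\lambda+ia\cos\phi)\sin\Omega/\Omega$. Both sides of (12) equal $a(1-\cos\phi)$.

### B. Intense fields

For a collection of solitons, the sum of the amplitudes is half the mass. The following lemma extends this relation to the fields that matter for the tail.

**Lemma 1.** *For every $q\in H^s$ and $h\ge0$,*
$$
\Lambda\le\frac M2+CN^{3/2}\ln N, \tag{13}
$$
$$
\sum_{\operatorname{Im}\lambda_j\le h}\operatorname{Im}\lambda_j\le C(h+\ln N)N^{3/2}. \tag{14}
$$
*If $q=a+w$ with a constant $a\ge1$, $\|w\|_\infty\le\frac1{10}$ and $\|w\|_{H^s}\le1$, then*
$$
\Lambda\ge\frac{a^2}2-Ca^{3/2}. \tag{15}
$$

*Proof of (13).* Put $n_0=\lceil N^{3/2}\rceil$ and consider a real cell $|\lambda-\pi n|\le\pi/2$ with $|n|>n_0$. We remove the nonresonant harmonics by averaging. Let
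$$
\chi=q_{-n}e^{-2\pi inx},\qquad r=\sum_{k\ne-n}\frac{q_ke^{2\pi ikx}}{2i(\lambda+\pi k)},\qquad
G=\frac1{\sqrt{1+|r|^2}}\begin{pmatrix}1&r\\-r^*&1\end{pmatrix},
$$
so that $r'+2i\lambda r=q-\chi$. The periodic unitary substitution $\Psi=G\tilde\Psi$ preserves $\Delta$. The new coefficient matrix lies in $su(2)$ and has the entries
$$
\tilde{\mathcal A}_{11}=-i\lambda-i\frac{\operatorname{Im}[(q+\chi)r^*]}{1+|r|^2},\qquad
\tilde{\mathcal A}_{12}=\frac{\chi+q^*r^2}{1+|r|^2}.
$$
The quantity $\sqrt P$ is the norm of the traceless part of $U$. Duhamel's formula for unitary propagators therefore gives
$$
\sqrt P\le|\sin\theta|+\int_0^1|\tilde{\mathcal A}_{12}|\,dx,
$$
$$
\theta=i\int_0^1\tilde{\mathcal A}_{11}dx=\lambda+\sum_{k\ne-n}\frac{|q_k|^2}{2(\lambda+\pi k)}+O\Big(N\int_0^1|r|^2dx\Big).
$$
For $k\neq-n$ we have $|\lambda+\pi k|\ge\pi|k+n|/2$. Hence $\sqrt P\le|\sin\theta_0|+\varepsilon_n$ throughout the cell, where $\theta_0=\lambda+M/(2\lambda)$ and
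$$
\varepsilon_n=C\Big[|q_{-n}|+N\sum_k\frac{|q_k|^2}{(1+|k+n|)^2}+\sum_k\frac{|k||q_k|^2}{|n|(1+|k+n|)}\Big].
$$

Multiply $\varepsilon_n$ by $\ln|n|$ and sum over $|n|>n_0$. By the Cauchy–Schwarz inequality, the first term contributes at most $CN$ and the third at most $CN^2n_0^{-1/2}\ln n_0$. For the second we use
$$
\sum_{|n|>n_0}\frac{\ln|n|}{(1+|k+n|)^2}\le C(1+|k|)\frac{\ln n_0}{n_0},
$$
which follows by treating $|k|\le n_0/2$ and $|k|>n_0/2$ separately. Altogether, $\sum\varepsilon_n\ln|n|\le CN^{3/2}\ln N$.

On these cells $\frac12\le\theta_0'\le1$ and
$$
\ln4P\le2\ln|2\sin\theta_0|+2\ln\big(1+\varepsilon_n/|\sin\theta_0|\big).
$$
The integral of the last term over a cell is at most $C\varepsilon_n\ln(2+1/\varepsilon_n)\le C(\varepsilon_n+n^{-2})\ln|n|$.

The function $\ln|2\sin\theta|$ has zero mean and thus a bounded primitive. The weight $w_y/\theta_0'$ is at most 2 and decreases with $|\lambda|$. By the second mean value theorem, the integral of $w_y\ln|2\sin\theta_0|$ over all the cells is $O(1)$, uniformly in $y$.

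On the remaining central interval, of length $O(n_0)$, we use $\ln4P\le\ln4$. Since $0\le w_{y'}-w_y\le1$ for $y'\ge y$, we conclude that
$$
J_{y'}(\ln4P)-J_y(\ln4P)\le CN^{3/2}\ln N\qquad(0\le y\le y'), \tag{16}
$$
where $J_0=0$. Taking $y=0$ and $y'\to\infty$, and using (11), proves (13).

*Proof of (14).* Take $y=N^{3/2}$. By (11) and (16), $\Lambda-B_y(P)\le CN^{3/2}\ln N$. The $j$th term of $B_y(P)$ is at most $y^2\operatorname{Im}\lambda_j/|iy-\lambda_j|^2$, which does not exceed $\frac14\operatorname{Im}\lambda_j$ when $|\lambda_j|\ge3y$. Using (9) for the other terms, and $\Lambda\le CN^2$, we get
$$
\frac34\sum_{|\lambda_j|\ge3y}\operatorname{Im}\lambda_j\le\Lambda-B_y(P)+\frac{C\Lambda}N\le CN^{3/2}\ln N.
$$
We also have $|P(iy)|\ge1$ and $|P(\lambda)|\le2e^{2|\lambda|}$. Jensen's formula centered at $iy$ then shows that at most $Cy$ eigenvalues satisfy $|\lambda_j|<3y$. Those with $\operatorname{Im}\lambda_j\le h$ contribute at most $Chy$.

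*Proof of (15).* For real $\lambda$, Duhamel's formula gives $|\Delta-\cos\sqrt{\lambda^2+a^2}|\le\frac1{10}$. Let $\xi_l$ be the consecutive real zeros of this cosine. The bound on $\partial_\lambda U$ implies
$$
|\Delta(\xi_l+i/2)|\le\tfrac1{10}+e^{1/2}-1<\tfrac34,
$$
so $|P(\xi_l+i/2)|\ge\frac7{16}$. The logarithm of $|e^{2i\lambda}P|$ at this point is at most the Poisson integral of $\ln P$. Since $\ln P\le0$ on the real axis, it follows that
$$
\int_{\xi_l}^{\xi_{l+1}}|\ln P|\,d\lambda\le C(1+d_l^2),\qquad d_l=\xi_{l+1}-\xi_l.
$$
All gaps satisfy $d_l\le C\sqrt a$, and those outside $[-a,a]$ satisfy $d_l\le C$. All but possibly the central one satisfy $d_l\ge\pi$. Summation gives $J_y(\ln4P)\ge-C(a^{3/2}+y)$.

Now take $y=N^{3/2}$ in (11), noting that $N\le Ca$ and $M=a^2+O(a)$. We obtain $B_y(P)\ge a^2/2-Ca^{3/2}$, and (9) gives (15). ∎

## IV. Persistent groups and the highest wave of a realization

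### A. Persistence

We first show that the mass associated with a soliton eigenvalue cannot disperse, whatever the surrounding waves are.

**Theorem 2.** *Let $Q(\cdot,0)\in H^s$ have an eigenvalue with $\operatorname{Im}\lambda=a/2>0$. Then, for every time $T$ and every window length $\ell$,*
$$
\max_{X_0}\int_{X_0}^{X_0+\ell}|Q(X,T)|^2dX\ge2a\,\frac{a\ell}{a\ell+8}. \tag{17}
$$

*Proof.* Let $\eta=a/2$, let $\psi$ be the eigenfunction at time $T$, and put $u=(|\psi_1|^2-|\psi_2|^2)/|\psi|^2$. By (4), $(\ln|\psi|^2)'=2\eta u$, so the periodic function $u$ has zero mean. With $v=\sqrt{1-u^2}$, equation (4) also gives $2|q|v\ge2\eta v^2-u'$. Combining this with $|q|^2\ge2\kappa|q|v-\kappa^2v^2$ for $\kappa=2\eta$ and $\kappa=\eta$ yields
$$
|q|^2\ge-2\eta u',\qquad|q|^2\ge\eta^2(1-u^2)-\eta u'. \tag{18}
$$

Fix $c\in(0,1)$. Suppose that $u>-c$ everywhere or that $u<c$ everywhere. Averaging $(1\mp u)(c\pm u)\ge0$ shows that the mean of $u^2$ is at most $c$. By the second inequality in (18), some window has mass at least $\eta^2\ell(1-c)$.

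Otherwise there is an interval on which $u$ passes from $c$ to $-c$ with $|u|\le c$. If its length is at most $\ell$, the first inequality gives mass at least $4\eta c$. If it is longer, the second gives at least $\eta^2\ell(1-c)$ on its initial part of length $\ell$. The choice $c=\eta\ell/(\eta\ell+4)$ proves (17). ∎

For $a\ell=20$, roughly the window used in [3], some window contains more than 71% of the soliton mass at every instant.

### B. Almost every realization fills its torus

Let $\mathcal K(q)$ be the connected component containing $q$ of the set of $L^2$ potentials with the same eigenvalues and multiplicities. Let $\mathcal T$ be the set of potentials for which all zeros of $P$ are simple. We use the following published results.

**(a)** The set $\mathcal T$ is dense in $L^2$ ([18], Theorem 1.2). The set $\mathcal S\supset\mathcal T$ of potentials whose nonreal eigenvalues are simple and whose real eigenvalues are double is open and path connected [20].

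**(b)** Every $q\in\mathcal T$ has a connected open neighborhood $\mathcal W\subset L^2$ which is a union of sets $\mathcal K(p)$ and carries real analytic canonical coordinates $(z_n)\in\ell^2$. Each $\mathcal K(p)$ is a product of circles $|z_n|=\mathrm{const}$. On $\mathcal W\cap H^1$ the Hamiltonian is an analytic function of the actions $I_n=|z_n|^2$ only, and (1) becomes $\dot z_n=-i\omega_n(I)z_n$ ([18], Theorem 1.1 and Corollary 1.1). We call $\mathcal W$ a chart.

**(c)** A small ball around $q=0$ is also a chart. The differential of its coordinates at zero is the Fourier transform ([19]; see also [18], Sec. 2).

**Lemma 2.** *Almost surely, the initial condition $q$ belongs to $\mathcal T$, and its forward orbit is dense and uniformly distributed in $\mathcal K(q)$.*

*Proof. Step 1: null sets.* By (3), every nonempty open subset of $H^s$ has positive probability. Let $D\not\equiv0$ be real analytic on a connected open subset of $H^s$. Then its zero set has probability zero.

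Indeed, at each zero some derivative of $D$ along finitely many real Fourier coordinates is nonzero. The point therefore lies in one of countably many sets $\{\partial^\alpha D=0,\ \partial_j\partial^\alpha D\ne0\}$. Such a set meets each line in the $j$th direction in a countable set, so Fubini's theorem applies.

The discriminant of the zeros of $P$ in a disk with zero-free boundary is locally analytic in $q$. It is not identically zero, because $\mathcal T$ is dense. Countably many disks and neighborhoods suffice, so $q\in\mathcal T$ almost surely.

*Step 2: two types of chart.* Let $\Phi_t$ be the flow of (1). On $\mathcal W\cap H^1$ it preserves the actions and commutes with rotations of the $z_n$. By continuity the same holds on $\mathcal W$, so $\Phi_t$ is a linear flow on each torus.

For a nonzero, finitely supported integer vector $k$, put $Z_k=\prod z_n^{k_n}$, where negative powers are read as powers of $z_n^*$. The map $\Phi_t$ is real analytic on $H^s$, by Picard iteration in this algebra. Hence $Z_k\circ\Phi_t-Z_k$ is analytic on the connected set $\mathcal W\cap H^s$. By Step 1, all $z_n$ are nonzero almost surely, and there are two possibilities.

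- For some $k$ this function vanishes identically for all $t$. Then almost no orbit in $\mathcal W$ is dense in its torus.
- For each $k$ there is a $t$ for which it does not vanish identically. Then the frequencies are almost surely rationally independent. By the Kronecker–Weyl theorem, almost every forward orbit is dense and uniformly distributed.

We call a chart of the second type nonresonant. Two overlapping charts have the same type, since their intersection has positive probability.

*Step 3: the chart at zero.* Here the quartic term of the normal form is the phase average of $-\int|q|^4dx$ (cf. [21]). The Hamiltonian is thus
$$
\sum(2\pi n)^2I_n-2\Big(\sum I_n\Big)^2+\sum I_n^2+O(I^3).
$$
If $\sum k_n\omega_n\equiv0$, differentiation with respect to $I_l$ at zero gives $k_l=2\sum k_n$ for every $l$. Since $k$ has finite support, $k=0$. This chart is therefore nonresonant.

*Step 4: $\mathcal T$ is path connected.* We have $\mathcal T=\mathcal S\setminus\mathcal Z$, where $\mathcal Z$ is the set of potentials with $U(\lambda)=\pm I$ for some real $\lambda$.

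The map $(q,\lambda)\mapsto U\in SU(2)$ is a submersion. To see this, write $U^{-1}\delta U=\int_0^1\Psi^{-1}\delta\mathcal A\,\Psi\,dx$. If $\zeta\in su(2)$ is orthogonal to all variations in $q$, then $\Psi\zeta\Psi^{-1}$ is diagonal for all $x$. Being continuous and of constant norm, it is constant. Orthogonality to the variation in $\lambda$ then forces $\zeta=0$.

Fix $p_0\in\mathcal T$. The triples $(p,\tau,\lambda)$ with $\tau>0$ and $U(\lambda;p_0+\tau(p-p_0))=\pm I$ form a submanifold of codimension three in $L^2\times\mathbb R^2$. Its projection to $L^2$ is a Fredholm map of index $-1$, so its image is meager by the Sard–Smale theorem [22]. For $p$ outside this image, the segment $[p_0,p]$ avoids $\mathcal Z$.

Consequently, any two points of $\mathcal T$ in a ball contained in $\mathcal S$ are joined within $\mathcal T$ by two segments. By (a), $\mathcal T$ is path connected.

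Finally, join a given point of $\mathcal T$ to a point of $\mathcal T$ in the chart at zero, and cover the path by finitely many charts. By Steps 2 and 3, all of them are nonresonant. Countably many charts cover $\mathcal T$, which completes the proof. ∎

### C. The highest wave

**Theorem 3.** *Under (3), almost surely*
$$
Q_{\max}=\Lambda=\sum_j\operatorname{Im}\lambda_j<\infty. \tag{19}
$$
*Moreover, for every location $X$ and every level $R<\Lambda$, the times at which $|Q(X,T)|>R$ have bounded gaps and positive lower density.*

*Proof.* Theorem 1 and (13) give $Q_{\max}\le\Lambda<\infty$. By Theorem 1 the orbit is precompact in the uniform norm, and by Lemma 2 its $L^2$ closure is $\mathcal K=\mathcal K(q)$. Thus $\mathcal K$ is a compact set of continuous functions, on which the two topologies coincide.

Let $p\in\mathcal K$ maximize $\operatorname{Re}p(0)$. We show that this maximum is $\Lambda$. The first variation leads to a factorization, as in Wright's finite-gap argument [7]. The second variation produces the classical Hermite–Biehler kernel [23].

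Let $W(x,\lambda)$ be the traceless part of the transfer matrix over $[x,x+1]$, so that $W_x=[\mathcal A,W]$. For real $\nu_l$ and $c_l$, finite in number, consider the auxiliary flow
$$
\partial_\tau p(x)=2i\sum_lc_lW_{12}(x,\nu_l). \tag{20}
$$
Its right-hand side is smooth, bounded and Lipschitz in the uniform norm. Equation (20) is the zero-curvature condition $\mathcal A_\tau=V_x-[\mathcal A,V]$ with $V=\sum c_lW(x,\nu_l)/(\lambda-\nu_l)$. Hence $U_\tau=[V|_{x=0},U]$, so the flow preserves $\Delta$ and stays in $\mathcal K$.

At the maximizer, $\partial_\tau\operatorname{Re}p(0)=0$ for all choices of $\nu_l$ and $c_l$. This means that $U_{12}$ is real on the real axis. Therefore $U_{12}=g$ and
$$
P=(f+ig)(f-ig). \tag{21}
$$
At $x=0$ we have $W_{11}=-W_{22}=-if$. Differentiating (20) once more gives
$$
\partial_\tau^2p(0)=-4\sum_{k,l}c_kc_lK(\nu_k,\nu_l),\qquad
K(\nu,\lambda)=\frac{f(\lambda)g(\nu)-f(\nu)g(\lambda)}{\lambda-\nu}.
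$$
By maximality, the entire kernel $K$ is positive semidefinite on the real axis. Limits of finite differences show that its matrix of Taylor coefficients is positive semidefinite as well. Hence $K(z^*,z)\ge0$ for all complex $z$. In the upper half-plane this gives
$$
|f(z)+ig(z)|^2-|f(z)-ig(z)|^2=4\operatorname{Im}z\,K(z^*,z)\ge0.
$$

A zero of $F=f+ig$ in the upper half-plane would thus also be a zero of $f-ig$. By (21) it would be a multiple zero of $P$, which is excluded because $q\in\mathcal T$. So $B_\infty(F)=0$. Also $|F|^2=P$ on the real axis, and (12) gives $\operatorname{Re}p(0)=\Lambda$.

The same argument applies at any point $X$. For $R<\Lambda$ the set $\{p\in\mathcal K:|p(X)|>R\}$ is therefore open and nonempty. A dense, uniformly distributed linear orbit on a compact torus visits such a set with bounded gaps and positive lower density. ∎

## V. Probability of rogue waves and their soliton content

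In the linear theory, $Q_{\max}\le\sum\sqrt{S_n}|\gamma_n|$, so the logarithm of the exceedance probability decreases quadratically with the level. The focusing nonlinearity changes the type of this law. Let $S_{\max}=\max_nS_n$.

**Theorem 4.** *Let $L$ and a spectrum satisfying (3) be fixed. As $R\to\infty$,*
$$
\ln\Pr(Q_{\max}>R)=-\frac{2R}{LS_{\max}}+O(R^{3/4}\ln R). \tag{22}
$$
*Conditionally on $Q_{\max}>R$, with probability tending to one,*
$$
\sum_{\operatorname{Im}\lambda_j>h}\operatorname{Im}\lambda_j\ge Q_{\max}-C(h+\ln R)R^{3/4}\quad\text{for all }h\ge0. \tag{23}
$$

*Proof.* Take $L=1$. By Theorem 3 we may replace $Q_{\max}$ by $\Lambda$.

For the lower bound, choose $n$ with $S_n=S_{\max}$ and put $a=|q_n|$. Multiplying $q$ by $e^{-2\pi inx-i\arg q_n}$ shifts the eigenvalues by a real number and brings $q$ to the form $a+w$. The conditions on $w$ in Lemma 1 hold with a fixed positive probability, independently of $q_n$. Under these conditions, (15) gives $\Lambda>R$ whenever $a^2>2R+C'R^{3/4}$, for a suitable constant $C'$. The last event has probability $\exp[-(2R+C'R^{3/4})/S_{\max}]$.

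For the upper bound, Fernique's theorem gives $\mathbb E\,e^{cN^2}<\infty$ for some $c>0$. We can therefore fix $C_1$ such that
$$
\Pr(N^2>C_1R)\le Ce^{-3R/S_{\max}}. \tag{24}
$$
If $N^2\le C_1R$ and $\Lambda>R$, then (13) gives $M>2R-CR^{3/4}\ln R$. For $\beta=1/S_{\max}-1/R$,
$$
\mathbb E\,e^{\beta M}=\prod_n(1-\beta S_n)^{-1}\le CR^d,
$$
where $d$ is the number of modes with $S_n=S_{\max}$. Markov's inequality now gives the upper bound in (22).

By (22) and (24), the conditional probability of $N^2>C_1R$ tends to zero. On the complementary event, (14) gives (23). For a general period, the scaling of Sec. II replaces $R$ by $LR$ and $S_n$ by $L^2S_n$. ∎

According to (23), the eigenvalues near the real axis, which represent nearly linear waves, supply a vanishing fraction of an extreme amplitude. This remains true if all eigenvalues with $\operatorname{Im}\lambda\le h$ are counted among them, for any $h=o(R^{1/4})$.

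To express (22) in dimensional variables, let $S(k)$ be the wavenumber spectrum of the surface displacement, normalized so that its integral is the variance. Then $LS_n=4\sqrt2\pi k_0^3S(k_n)$, where $k_n$ is the wavenumber of the $n$th mode. The law for the envelope amplitude becomes
$$
\ln\Pr(A_{\max}>A)\sim-\frac A{A_*},\qquad A_*=2\sqrt2\,\pi k_0^2\max_nS(k_n). \tag{25}
$$

## VI. Conclusions

The link between a persistent soliton and extreme waves was observed in [3] in one realization over about 240 periods. Within the NLS equation, we have shown that the nonlinear spectrum governs the extreme waves of almost every realization for all time. A single snapshot determines the highest amplitude through (19), and every lower level is exceeded again and again. The tail of this amplitude is exponential, and it is produced by eigenvalues far from the real axis.

The rate has a simple interpretation. To leading order, an amplitude $R$ requires mass $2R$, as for solitons colliding in phase. The most probable way to obtain this mass is to place it at the spectral peak. No threshold in the Benjamin–Feir index appears, which is consistent with the observation in [3] of a soliton in a sea that was modulationally stable on average.

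Amplitude distributions with exponential tails were found numerically for strongly nonlinear narrow-band waves by Agafontsev, Randoux and Suret [24]. Congy and El [25] derived wave statistics in that regime from a soliton gas resolution conjecture. Those works concern the distribution at one point and one time. For that distribution, (22) gives an upper bound uniform in time, but we do not claim that its constant is sharp.

The results have three main limitations. First, Theorem 2 guarantees an intense group at each instant but does not follow an individual group. Second, we have not estimated the waiting time in Theorem 3, which may be very long, and the remainder in (22) is not claimed to be uniform in $L$. Third, the theorems concern the NLS equation and not the Euler equations simulated in [3]. On water, breaking and directional spreading will limit the far tail, and the range of amplitudes over which (25) applies remains to be determined.
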